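\documentclass[11pt]{article}
\usepackage[text={14cm,20cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}

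\begin{document}

\title{An index obstruction to moonshine manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the McKay--Thompson series of the Monster are not the equivariant Witten genera of any $24$-dimensional spin manifold. This holds even if their constant terms are changed arbitrarily, and even if the manifold is allowed to be disconnected, or noncompact with compact fixed point sets. We also prove that if the Monster acts nontrivially on a closed, connected manifold of dimension at most $27$, then every equivariant elliptic operator has index divisible by $3$. So the single condition $\hat A(M)=1$ already excludes an action in dimension $24$. These results go beyond Gettig's recent negative answer to Hirzebruch's prize question. They follow from a general $p$-adic estimate for the localised index of Hochs and Wang.
\end{abstract}

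\tableofcontents

\section{Introduction}

The coefficients of the Witten genus of a closed spin manifold $M$ are indices of twisted Dirac operators, so they become virtual representations when a group acts. If $\dim M=24$ and $p_1(M)=0$, then the genus, divided by the discriminant $\Delta$, equals
\[
\hat A(M)\,J+\hat A(M,T_{\C}M),\qquad J=j-744=q^{-1}+196884q+\cdots.
\]
In his prize question \cite[pp.~86--87]{HBJ}, Hirzebruch asked for such a manifold with $\hat A(M)=1$ and $\hat A(M,T_{\C}M)=0$, and with an action by the Monster group $\bM$. The aim was a geometric source for monstrous moonshine \cite{Borcherds,CN,Gannon}, in which the equivariant genus at $g\in\bM$ would be the McKay--Thompson series $T_g$. Mahowald and Hopkins \cite{MH} showed that, without the group action, all functions $kJ+24l$ with $k,l\in\Z$ occur.

Recently, Gettig \cite[Corollary 4.4]{Gettig} proved that $\bM$ cannot act nontrivially on a closed, connected spin $24$-manifold with $\hat A(M)=1$ and $\hat A(M,T_{\C}M)=0$. This answers Hirzebruch's question. That statement leaves open whether the series $T_g$ come from a $24$-dimensional manifold at all. For example, it allows a connected manifold with equivariant genera $T_g+24$. This is a natural candidate, as $(J+24)\Delta$ is the theta series of the Leech lattice. Adding one component with genus $-24$ and trivial action would then give exactly the series $T_g$. In this paper we settle the remaining problem: there is no such manifold, for any choice of constant terms and any number of components.

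\subsection*{The main results and some applications}

Hochs and Wang \cite{HW} used localisation in equivariant $K$-homology to define the index of an operator at a group element $g$, assuming only that the fixed point set of $g$ is compact. We prove a lower bound for the $p$-adic valuation of this $g$-index, averaged over a coset in a finite $p$-group (Theorem \ref{thm div}). The bound involves only the dimension of the manifold and the abelian subgroups that meet the coset. Applied to a $3$-subgroup of $\bM$, it gives the following results.
\begin{itemize}
\item If $\bM$ acts nontrivially on a closed, connected manifold of dimension at most $27$, then all equivariant elliptic operators have index divisible by $3$. In the spin case, $3$ divides $\hat A(M)$ (Theorem \ref{thm closed}).
\item No spin $24$-manifold has equivariant Witten genera equal to the series $T_g$ up to constants (Theorem \ref{thm moonshine}). The manifold need not be connected or compact, and there is no condition on $p_1$.
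\item The Monster does not embed in the complex Cremona group of rank $13$ (Corollary \ref{cor Cremona}).
\end{itemize}
The first result contains the statement of Gettig quoted above, and its proof does not use his work. We obtain nothing for the Monster in dimensions $28$ and higher. In particular, we do not decide the analogues of the prize question in dimensions $48,72,\ldots$ suggested in \cite{Devalapurkar}.

Relations between orbits of $p$-groups and divisibility of characteristic numbers have a long history. We use a theorem of Browder \cite{Browder} on elementary abelian groups. In algebraic geometry, see the work of Haution \cite{Haution19,Haution26} and of Koll\'ar and Zhuang \cite{KZ}, where the denominators of the Todd class play the role that an integrality theorem of Adams plays here. The use of blow-ups to make stabilisers abelian is also well known, see \cite{RY}.

\subsection*{Idea of the proof}

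Let an elementary abelian $p$-group $V$ act on a manifold of dimension $2n$, and let $v\in V$. The $v$-index is a sum of characteristic numbers of the fixed point set of $v$, divided by $(1-e^{2\pi i/p})^n$. By Browder's theorem, these numbers are divisible by the size of the smallest orbit \emph{in that fixed point set}. Smaller orbits elsewhere do no harm, and neither does noncompactness.

Now let $V=H/H_0$ be a quotient of a nonabelian $p$-group $H$ acting on $M$. We divide $M$ by $H_0$, one central subgroup of order $p$ at a time, and blow up before every step. This produces a smooth $V$-manifold, whose stabilisers are images of abelian subgroups of $H$. Its $v$-index is the average of the $h$-indices of $M$ over the coset $v$.

The Monster has a subgroup $Q$ of shape $3^{2+5+10}$, with abelianisation $V=\F_3^{10}$. We exhibit an element $v\in V$ such that any abelian subgroup of $Q$ meeting the coset $v$ has an image of order at most $3^3$ in $V$. So the relevant orbits have at least $3^7$ points, while the denominator in dimension $24$ is only $3^6$. The averaged index is therefore divisible by $3$. Moonshine requires it to be $1$.

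\subsection*{Outline}

Section \ref{sec results} contains the definitions and the statements of the results. We prove the divisibility theorem for elementary abelian groups in Section \ref{sec abelian}, and in general in Section \ref{sec descent}. The group $Q$ is studied in Section \ref{sec group}. The results on the Monster are deduced in Section \ref{sec proofs}, which ends with examples.

\subsection*{Notation}

Manifolds and actions are smooth. Manifolds have no boundary unless we say so. We write $K_0^H(X):=KK_H(C_0(X),\C)$, and $a|_U$ for the restriction of a class $a$ to an invariant open set $U$. For compact $X$, the equivariant index of $a$ is $\ind_H(a)\in R(H)$, and its dimension is $\ind(a)\in\Z$. Borel cohomology is denoted by $H^*_H$.

The letter $p$ stands for an odd prime, and $\zeta:=e^{2\pi i/p}$. We denote by $\nu$ the $p$-adic valuation on the field generated by the roots of unity of $p$-power order, with $\nu(p)=1$ and $\nu(0)=\infty$. So $\nu(1-\zeta)=1/(p-1)$.


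\section{The divisibility theorem and Monster manifolds}\label{sec results}

We recall the $g$-index in Subsection \ref{sec g index}. The general estimate is stated in Subsection \ref{sec div}, and its consequences for the Monster in Subsection \ref{sec Monster}.

\subsection{The $g$-index}\label{sec g index}

Let $G$ be a finite cyclic group with generator $g$. Suppose that $G$ acts on a manifold $M$, not necessarily effectively, and that $M^g$ is compact. Choose invariant, relatively compact, open neighbourhoods $U$ and $U'$ of $M^g$ with $\overline U\subset U'$. By the localisation theorem in \cite[Section 2]{HW}, the map $j_*\colon K_0^G(\overline U)\to K_0^G(U')$ induced by the inclusion becomes an isomorphism after inverting all $\chi\in R(G)$ with $\chi(g)\neq0$. So for $a\in K_0^G(M)$, there are such a $\chi$ and a class $b\in K_0^G(\overline U)$ with
\begin{equation}\label{eq loc}
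\chi\cdot a|_{U'}=j_*b.
\end{equation}

\begin{definition}[Hochs--Wang]
The \emph{$g$-index} of $a$ is
\[
\ind_g(a):=\ind_G(b)(g)/\chi(g).
\]
\end{definition}

It is proved in \cite{HW} that this number does not depend on the choices, and equals $\ind_G(a)(g)$ if $M$ is closed. For the class of a Dirac-type operator of a complete invariant metric, the main theorem of \cite{HW} states that it is given by the Atiyah--Segal--Singer integral over $M^g$. If $a$ is equivariant for a larger group, we first restrict it to $G$.

\begin{lemma}\label{lem prop}
\begin{enumerate}
\item[(a)] If $f\colon X\to M$ is a proper equivariant map of manifolds, then $\ind_g(f_*a)=\ind_g(a)$ for all $a\in K_0^G(X)$.
\item[(b)] For $\psi\in R(G)$, we have $\ind_g(\psi\cdot a)=\psi(g)\ind_g(a)$.
\item[(c)] The $g$-index is unchanged if $G$ is replaced by a finite cyclic group mapping onto $G$, and $g$ by a generator mapping to $g$.
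\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use the neighbourhoods $f^{-1}(U)$ and $f^{-1}(U')$ of $X^g$, and apply $f_*$ to the corresponding equality \eqref{eq loc}. For (b), multiply \eqref{eq loc} by $\psi$. For (c), pull \eqref{eq loc} back to the larger group.
\end{proof}

\subsection{Divisibility}\label{sec div}

\begin{definition}
An action by a finite group $H$ on a manifold $M$ is \emph{admissible} if for every $h\neq1$ in $H$, the set $M^h$ is compact and contains no connected component of $M$.
\end{definition}

Every effective action on a closed, connected manifold is admissible. Let $H_0$ be a normal subgroup of $H$, and let $v\neq H_0$ be a coset. If the elements of $v$ have compact fixed point sets, then for $a\in K_0^H(M)$ we set
\[
\av_v(a):=\frac1{|H_0|}\sum_{h\in v}\ind_h(a).
\]

\begin{theorem}[Divisibility theorem]\label{thm div}
Let $H$ be a finite $p$-group acting admissibly on a manifold $M$ of dimension at most $2n+1$. Let $H_0$ be a normal subgroup such that $H/H_0$ is elementary abelian, and let $v\neq H_0$ be a coset. Suppose that
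\[
[H:BH_0]\geq p^r
\]
for every abelian subgroup $B<H$ that meets $v$ and fixes a point of $M$. Then for all $a\in K_0^H(M)$,
\[
\nu\bigl(\av_v(a)\bigr)\geq r-\frac n{p-1}.
\]
\end{theorem}

On closed manifolds, this gives information about the ordinary index.

\begin{lemma}\label{lem congr}
If $H$ is a finite $p$-group, $H_0=[H,H]$ and $M$ is closed, then $\nu(\av_v(a)-\ind(a))>0$.
\end{lemma}
\begin{proof}
Decompose $\ind_H(a)$ into irreducible characters. A character of degree one is constant on $v$. Its value is a root of unity $\xi$ of $p$-power order, so $\nu(\xi-1)>0$. Any other irreducible character has degree divisible by $p$. Its average over $v$ is zero, because the representation has no nonzero $H_0$-invariant vectors.
\end{proof}

\subsection{Monster manifolds}\label{sec Monster}

For a manifold $M$, define vector bundles $\Theta_k$ by
\[
\Theta=\sum_{k\geq0}\Theta_kq^k:=\bigotimes_{k\geq1}\Bigl(\sum_{l\geq0}\Sym^l(T_{\C}M)\,q^{kl}\Bigr).
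\]
So $\Theta_0$ is the trivial line bundle, and $\Theta_1=T_{\C}M$.

\begin{theorem}\label{thm closed}
Suppose that $\bM$ acts nontrivially on a closed, connected manifold $M$ of dimension at most $27$. Then every elliptic operator on $M$ that is equivariant for a Sylow $3$-subgroup of $\bM$ has index divisible by $3$. If $M$ is spin, then $\hat A(M)$ and all numbers $\hat A(M,\Theta_k)$ are divisible by $3$.
\end{theorem}

Next, let $M$ be a $24$-dimensional spin manifold, with an action by a finite group that lifts to the spin structure. Let $D$ be the Dirac operator of a complete invariant metric. If $M^g$ is compact, the normalised \emph{equivariant Witten genus} at $g$ is
\[
\Phi_g(M):=\sum_{k\geq0}\ind_g(D\otimes\Theta_k)\,q^{k-1}.
\]
For closed $M$, this is the usual series.

\begin{theorem}[No moonshine manifold in dimension 24]\label{thm moonshine}
Let $M$ be a $24$-dimensional spin manifold, not necessarily compact or connected. Suppose that $\bM$ acts on $M$ and its spin structure, and that $M^g$ is compact for all $g\neq1$. Then there is an element $g\neq1$, of order a power of $3$, such that $\Phi_g(M)-T_g$ is not constant.
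\end{theorem}

We will need only two facts about the McKay--Thompson series \cite{CN}. Each of them begins with $q^{-1}$, and for $z$ in the conjugacy class $3B$,
\begin{equation}\label{eq T3B}
T_z=q^{-1}\prod_{k\geq1}(1+q^k+q^{2k})^{-12}+12.
\end{equation}


\section{Elementary abelian groups}\label{sec abelian}

In this section, $V$ is an elementary abelian $p$-group. We first estimate Chern characters of $V$-equivariant $K$-homology classes on closed manifolds. Then we apply the estimate to a fixed point set.

\subsection{Two integrality theorems}

\begin{theorem}[Browder \cite{Browder}; see also \cite{Adem,Gottlieb}]\label{thm Browder}
Let $V$ act on a closed, oriented manifold $X$, preserving the orientation. If every orbit has at least $p^r$ points, then $p^r$ divides the integral over $X$ of every class in the image of
\[
H_V^{\dim X}(X;\Z)\to H^{\dim X}(X;\Z).
\]
\end{theorem}

The usual statement is that for connected $X$, the index of this image equals the size of a smallest orbit. The version above follows by applying it to each component and its stabiliser.

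Write $\mu(k):=\prod_{\ell}\ell^{\lfloor k/(\ell-1)\rfloor}$, where $\ell$ runs over the primes.

\begin{theorem}[Adams \cite{Adams}]\label{thm Adams}
Let $X$ be a $(2s-1)$-connected CW complex, and let $\sigma$ be a reduced complex $K$-theory class on $X$. Then for $k\geq0$, the class $\mu(k)\ch_{s+k}(\sigma)\in H^{2s+2k}(X;\Q)$ is the image of an integral class.
\end{theorem}

It is enough that $X$ be $(2s-2)$-connected. Indeed, $\pi_{2s-1}(BU)=0$, so $\sigma$ is then pulled back from the $(2s-1)$-connected cover of $BU$.

For a closed manifold $F$, let $\ch\colon K_0(F)\to H_{\mathrm{even}}(F;\Q)$ be the Chern character. It is characterised by $\ind(\xi\cap b)=\langle\ch\xi,\ch b\rangle$ for $\xi\in K^0(F)$. We apply it to equivariant classes by forgetting the action.

\begin{lemma}\label{lem ch}
Let $F$ be a closed $V$-manifold of dimension at most $2d+1$, in which every orbit has at least $p^r$ points. Let $b\in K_0^V(F)$ and $\gamma\in H_V^{2i}(F;\Z)$, with $0\leq i\leq d$. Then
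\[
\nu\bigl(\langle\gamma,\ch b\rangle\bigr)\geq r-\frac{d-i}{p-1}.
\]
\end{lemma}
\begin{proof}
Embed $F$ equivariantly in a unitary representation $\C^m$ of $V$, with $m\geq d+2$. Let $\Omega$ be a closed, invariant tubular neighbourhood. We pull classes on $F$ back to $\Omega$. By equivariant Poincar\'e duality \cite[Section 4]{Kasparov}, the product with the Dolbeault class is an isomorphism
\[
K_V^0(\Omega,\partial\Omega)\cong K_0^V(\Omega)=K_0^V(F).
\]
Let $\sigma$ correspond to $b$. The complex vector bundle $T\Omega$ is trivial if we forget the action, so the index theorem gives
\begin{equation}\label{eq dual}
\langle\gamma,\ch b\rangle=\int_\Omega\gamma\,\ch_{m-i}(\sigma).
\end{equation}

The space $(EV\times_V\Omega)/(EV\times_V\partial\Omega)$ is the Thom space of a real vector bundle of rank at least $2(m-d)-1$. So it is $(2(m-d)-2)$-connected. The class $\sigma$ defines a reduced $K$-theory class on it. By Theorem \ref{thm Adams}, with $s=m-d$ and $k=d-i$, there is a class $\alpha\in H_V^{2m-2i}(\Omega,\partial\Omega;\Z)$ that maps to $\mu(d-i)\ch_{m-i}(\sigma)$.

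Let $X$ be the oriented double of $\Omega$. It maps equivariantly to $F$, so all its orbits have at least $p^r$ points. Extend $\gamma\alpha$ by zero to a class in $H_V^{2m}(X;\Z)$. Theorem \ref{thm Browder} and \eqref{eq dual} show that
\[
\mu(d-i)\langle\gamma,\ch b\rangle\in p^r\Z.
\]
Since $\nu(\mu(d-i))\leq(d-i)/(p-1)$, the lemma follows.
\end{proof}

\subsection{The estimate at a fixed point set}\label{sec estimate}

Let $g$ be a diffeomorphism of order $p$, and $N$ the normal bundle of its fixed point set. As $p$ is odd, there is a canonical decomposition into complex vector bundles
\begin{equation}\label{eq N}
N=N_1\oplus\cdots\oplus N_{(p-1)/2},
\end{equation}
with $g$ acting on $N_l$ as $\zeta^l$. Every diffeomorphism commuting with $g$ preserves this structure.

\begin{proposition}\label{prop abelian}
Let $V$ act on a manifold $M$ of dimension at most $2n+1$. Let $g\neq1$ be an element of $V$ such that $M^g$ is compact, and such that every $V$-orbit in $M^g$ has at least $p^r$ points. Then for all $a\in K_0^V(M)$,
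\[
\nu\bigl(\ind_g(a)\bigr)\geq r-\frac n{p-1}.
\]
\end{proposition}
\begin{proof}
Write $F:=M^g$ and $G:=\langle g\rangle$. Identify $N$ with a relatively compact, $V$-invariant tubular neighbourhood of $F$. The $g$-index depends only on $a|_N$, and is additive over disjoint unions. So we may assume that the ranks of the bundles $N_l$ are constant. Let $c$ be the complex rank of $N$. Then $\dim F\leq2d+1$, where $d:=n-c$.

Let $\tau\in KK_V(C(F),C_0(N))$ be the Thom class. Its restriction to the zero section is $\lambda:=\sum_k(-1)^k\bigwedge^kN^*$. Set
\[
b:=\tau\otimes_{C_0(N)}a|_N\in K_0^V(F).
\]
Since $g$ acts trivially on $F$, we have $b=b_0+\cdots+b_{p-1}$, where $b_k\in K_0^V(F)$ is represented by a cycle on whose Hilbert space $g$ acts as $\zeta^k$.

In \eqref{eq loc}, take $U'=N$, and let $\overline U$ be a disc bundle. This retracts onto $F$, so $\chi\cdot a|_N$ is the image of a class $b'\in K_0^G(F)$. Taking the product with $\tau$, we obtain $\chi\cdot b=\lambda\cap b'$ in $K_0^G(F)=K_0(F)\otimes R(G)$. Evaluate this equality at $g$ and apply the Chern character. This gives
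\begin{equation}\label{eq fixed pt}
\ind_g(a)=\sum_{k=0}^{p-1}\zeta^k\Bigl\langle\prod_{l}\prod_{x}\frac1{1-\zeta^{-l}e^{-x}},\ \ch b_k\Bigr\rangle,
\end{equation}
where $x$ runs over the Chern roots of $N_l$.

Let $\varpi:=1-\zeta$, and let $\cO:=\Z_{(p)}[\zeta]$ be the valuation ring of $\nu$ in $\Q(\zeta)$. Because $\nu(k!)\leq(k-1)/(p-1)$ for $k\geq1$, the power series
\[
\frac{1-\zeta^{-l}e^{-\varpi y}}{\varpi}=\frac{1-\zeta^{-l}}{\varpi}+\zeta^{-l}\sum_{k\geq1}\frac{(-\varpi)^{k-1}}{k!}y^k
\]
lies in $\cO[[y]]$. Its constant term is a unit, so its inverse lies in $\cO[[y]]$ too. Now substitute $y=x/\varpi$. We find that the part of degree $2i$ of the product in \eqref{eq fixed pt} is $\varpi^{-c-i}$ times an $\cO$-linear combination of monomials in the Chern classes of the bundles $N_l$. These monomials come from $H_V^{2i}(F;\Z)$, as the bundles are $V$-equivariant. Only terms with $i\leq d$ contribute. By Lemma \ref{lem ch}, each of them has valuation at least
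\[
-\frac{c+i}{p-1}+r-\frac{d-i}{p-1}=r-\frac n{p-1}.\qedhere
\]
\end{proof}


\section{Proof of the divisibility theorem}\label{sec descent}

Theorem \ref{thm div} follows from Proposition \ref{prop abelian} by an induction, whose step is the next result. Throughout this section, $H$ is a finite $p$-group acting admissibly on $M$, and $Z=\langle z\rangle$ is a central subgroup of order $p$.

\begin{proposition}\label{prop descent}
There is a manifold $M'$ of the same dimension as $M$, with an admissible action by $H/Z$, such that the following statements hold.
\begin{enumerate}
\item[(a)] Every abelian subgroup of $H/Z$ that fixes a point of $M'$ is the image of an abelian subgroup of $H$ that fixes a point of $M$.
\item[(b)] For every $a\in K_0^H(M)$, there is a class $a'\in K_0^{H/Z}(M')$ such that for all $h\in H\setminus Z$,
\[
\ind_{hZ}(a')=\frac1p\sum_{l=0}^{p-1}\ind_{hz^l}(a).
\]
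\end{enumerate}
\end{proposition}

We construct $M'$ in Subsection \ref{sec quotient}, and the class $a'$ in Subsection \ref{sec lift}.

\subsection{A smooth quotient}\label{sec quotient}

Let $F:=M^z$. Its normal bundle $N$ has positive rank, and decomposes as in \eqref{eq N}. We identify $N$ with an $H$-invariant tubular neighbourhood of $F$. To simplify the notation, we assume that the ranks $c_l$ of the bundles $N_l$ are constant. In general, one works separately near each of the finitely many $H$-invariant parts of $F$ on which they are constant.

Set $E:=\bigoplus_l\C^{c_l}$ and $L:=\prod_l\mathrm U(c_l)$. Then $N=\cP\times_LE$, where $\cP\to F$ is the bundle of unitary frames, an $H$-equivariant principal $L$-bundle. The element $z$ acts on $\cP$ as a central element of $L$. In this way, $Z$ acts on $E$, freely away from $0$.

We use equivariant resolutions of singularities, which are projective morphisms and are isomorphisms over the smooth locus \cite[Chapter 3]{Kollar}. Define the following complex manifolds with actions by $L$:
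\begin{itemize}
\item $\tilde E$ is the blow-up of $E$ at $0$;
\item $E'$ is an equivariant resolution of $\tilde E/Z$;
\item $\hat E$ is an equivariant resolution of the closure in $E\times E'$ of the graph of the quotient map $E\setminus\{0\}\to E'$.
\end{itemize}
The maps $\tilde E\to E$, $\hat E\to E$ and $E'\to E/Z$ are proper, and are isomorphisms away from the origin. (For the Monster we only need $p=3$. Then $z$ acts on $E$ as a scalar, so $\tilde E/Z$ is smooth, and we can take $E'=\tilde E/Z$ and $\hat E=\tilde E$.)

Glue $\cP\times_L\tilde E$ and $\hat N:=\cP\times_L\hat E$ to $M\setminus F$, to obtain $H$-manifolds $\tilde M$ and $\hat M$, respectively. Glue $\cP\times_LE'$ to $(M\setminus F)/Z$, to obtain an $H/Z$-manifold $M'$. There are proper, $H$-equivariant maps
\[
\rho\colon\hat M\to M\qquad\text{and}\qquad\hat M\xrightarrow{\ f\ }M'\to\tilde M/Z\to M/Z.
\]
For $h\notin Z$, the fixed point set of $hZ$ in $M'$ lies over the image in $M/Z$ of $\bigcup_lM^{hz^l}$. So it is compact, and it meets the dense open set $(M\setminus F)/Z$ in a nowhere dense set. Hence the action on $M'$ is admissible.

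\begin{proof}[Proof of Proposition \ref{prop descent}(a)]
Let $B'<H/Z$ be abelian, with a fixed point in $M'$. Then $B'$ fixes a point $Zx\in\tilde M/Z$. Let $B$ be the stabiliser of $x\in\tilde M$ in the preimage of $B'$ in $H$. Then $B$ maps onto $B'$, and fixes the image of $x$ in $M$. Furthermore, $[B,B]\subset B\cap Z$.

If $z\notin B$, it follows that $B$ is abelian. If $z\in B$, then $x$ lies over $F$, so it is a complex line in a fibre of $N$. The group $B$ acts on this line through a character, which is nontrivial on $z$. So $z\notin[B,B]$, and again $B$ is abelian.
\end{proof}

\subsection{Lifting $K$-homology classes}\label{sec lift}

\begin{lemma}\label{lem lift}
The map $\rho_*\colon K_0^H(\hat M)\to K_0^H(M)$ is surjective.
\end{lemma}
\begin{proof}
We start with the fibres, and also write $\rho$ for the map $\hat E\to E$. It extends to a birational morphism $\rho\colon\hat\bP\to\bP$ of smooth, complete varieties, where $\bP:=\bP(E\oplus\C)$. Let $\delta\in KK_L(C_0(\hat E),\C)$ be the restriction of the Dolbeault class of $\hat\bP$. Let $\beta\in KK_L(\C,C_0(E))$ be the Bott element. Its extension by zero to $\bP$ is the class of the Koszul resolution $\cK$ of the structure sheaf of the point $0$. We have $R\rho_*\cO_{\hat\bP}=\cO_{\bP}$, so the projection formula gives
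\[
\beta\otimes[\rho^*]\otimes\delta=\chi(\hat\bP,\rho^*\cK)=\chi(\bP,\cK)=1\quad\in R(L).
\]
Here $\chi$ is the equivariant holomorphic Euler characteristic. As $\beta$ is a $KK_L$-equivalence, it follows that $[\rho^*]\otimes(\delta\otimes\beta)$ is the identity of $C_0(E)$.

Forming bundles associated to $\cP$ is a functor from $KK_L$ to $KK_H$ \cite[Section 3]{Kasparov}. So the class $[\rho^*]\in KK_H(C_0(N),C_0(\hat N))$ has a right inverse as well. Therefore $\rho_*\colon K_0^H(\hat N)\to K_0^H(N)$ is surjective.

Write $X:=M\setminus N=\hat M\setminus\hat N$. The following diagram commutes, and has exact rows:
\[
\begin{CD}
K_0^H(X)@>>>K_0^H(\hat M)@>>>K_0^H(\hat N)@>>>K_1^H(X)\\
@|@VV{\rho_*}V@VV{\rho_*}V@|\\
K_0^H(X)@>>>K_0^H(M)@>>>K_0^H(N)@>>>K_1^H(X).
\end{CD}
\]
The third vertical map is surjective. By the four lemma, so is the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop descent}(b)]
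Choose $\hat a\in K_0^H(\hat M)$ with $\rho_*\hat a=a$. The central element $z$ acts trivially on $M'$. So $f_*\hat a=a_0+\cdots+a_{p-1}$, where $a_k\in K_0^H(M')$ is represented by a cycle on which $z$ acts as $\zeta^k$. The cycle for $a_0$ defines a class $a'\in K_0^{H/Z}(M')$.

Let $h\in H\setminus Z$. The elements $h$ and $hz^l$ define two actions by a cyclic group of order $|H|$. These agree on $M'$, and on the cycle for $a_k$ they differ by a character with value $\zeta^{kl}$ at the generator. So Lemma \ref{lem prop} gives
\[
\ind_{hz^l}(a)=\ind_{hz^l}(\hat a)=\ind_{hz^l}(f_*\hat a)=\sum_{k=0}^{p-1}\zeta^{kl}\ind_h(a_k).
\]
The average over $l$ is $\ind_h(a_0)=\ind_{hZ}(a')$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm div}]
We use induction on $|H_0|$. If $H_0$ is trivial, then $v$ is an element of the elementary abelian group $H$. The hypothesis applies to the stabiliser of every point of $M^v$, so all orbits in $M^v$ have at least $p^r$ points. The claim is then Proposition \ref{prop abelian}.

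Otherwise, $H_0$ contains a subgroup $Z$ of order $p$ that is central in $H$. Let $M'$ and $a'$ be as in Proposition \ref{prop descent}. By part (a), the hypotheses of the theorem hold for $M'$, $H/Z$, $H_0/Z$ and the coset $v/Z$, with the same $n$ and $r$. By part (b), we have $\av_{v/Z}(a')=\av_v(a)$. This completes the induction.
\end{proof}


\section{A $3$-subgroup of the Monster}\label{sec group}

We use the following standard facts; see \cite{Atlas,Wilson}.
\begin{enumerate}
\item[(M1)] The Monster is simple, and its Sylow $3$-subgroups have order $3^{20}$. The centraliser of an element of order $11$ is $11\times M_{12}$, with Sylow $3$-subgroups of order $27$.
\item[(M2)] The centraliser of an element $z$ of class $3B$ has shape $3^{1+12}.2.\mathrm{Suz}$. It has a normal extraspecial subgroup $P_z$ of order $3^{13}$, with centre $\langle z\rangle$, and $C_{\bM}(z)/P_z$ acts faithfully on $P_z/\langle z\rangle$.
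\item[(M3)] There is a subgroup $A\cong(\Z/3)^2$, with nontrivial elements of class $3B$, whose normaliser has shape $3^{2+5+10}.(M_{11}\times\GL_2(3))$. The normaliser induces all automorphisms of $A$. Its normal subgroup $Q=3^{2+5+10}$ has order $3^{17}$, we have $C_{\bM}(A)/Q\cong M_{11}$, and $Q/A$ is not abelian.
\end{enumerate}
An explicit construction of the normaliser in (M3) is given in \cite{Richardson}. Write $Q_0:=[Q,Q]$. The aim of this section is the following result.

\begin{proposition}\label{prop group}
The group $V:=Q/Q_0$ is elementary abelian of order $3^{10}$. There is a coset $v\neq Q_0$ such that $[Q:BQ_0]\geq3^7$ for every abelian subgroup $B<Q$ that meets $v$.
\end{proposition}

\subsection{Commutators}

Let $S$ be a Sylow $3$-subgroup of $N_{\bM}(A)$. It has order $3^{20}$, contains $Q$, and centralises an element $z\neq1$ of $A$. Hence $P_z<S$. By (M2), any element of $S$ that centralises $P_z$ lies in $\langle z\rangle$. So
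\begin{equation}\label{eq centre}
\text{the centre of $S$ is }\langle z\rangle.
\end{equation}

\begin{lemma}\label{lem comm}
The group $W:=Q_0/A$ is central in $Q/A$. It is a $5$-dimensional $\F_3M_{11}$-module, on which an element of order $11$ acts irreducibly. Write $Y:=W^*$. There are an isomorphism $V\cong Y\oplus Y$, and a nonzero, symmetric, $M_{11}$-invariant trilinear form $c$ on $Y$, such that the commutator map $V\times V\to W$ is
\begin{equation}\label{eq comm}
[(x,y),(x',y')]=x\cdot y'-x'\cdot y,\qquad\text{where }x\cdot y:=c(x,y,-)\in W.
\end{equation}
\end{lemma}
\begin{proof}
Since $[A,S]\subset\langle z\rangle$, the group $A$ acts trivially on $P_z/\langle z\rangle$. So $A<P_z$ by (M2). Let $R$ be the centraliser of $A$ in $P_z$. It has order $3^{12}$ and commutator subgroup $\langle z\rangle$. Commutators define a nondegenerate symplectic form $\omega$ on $R/A\cong\F_3^{10}$. As $R$ is a normal $3$-subgroup of $C_{\bM}(A)$, it lies in $Q$. Choose $z'\in A\setminus\langle z\rangle$. It is conjugate to $z$ in $N_{\bM}(A)$, so it gives rise to $R'$ and $\omega'$ in the same way. The groups $R$ and $R'$ are distinct, since their commutator subgroups are.

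Let $t\in C_{\bM}(A)$ have order $11$. The fixed points of $t$ in $Q/R$ form the image of $C_Q(t)$, which has order at most $27$ by (M1). Since $|Q/R|=3^5$, the element $t$ acts nontrivially on $Q/R$, and hence on its Frattini quotient. The order of $3$ modulo $11$ is $5$. So $Q/R$ is elementary abelian, and $t$ acts irreducibly on it. The same holds for $Q/R'$. It follows that $Q=RR'$, that $R_0:=R\cap R'$ has order $3^7$, and that
\[
Q/R_0=R'/R_0\times R/R_0\cong\F_3^5\times\F_3^5.
\]

We have $[R_0,R]\subset\langle z\rangle$ and $[R_0,R']\subset\langle z'\rangle$. So $R_0$ is abelian, and $R_0/A$ is central in $Q/A$. Thus $R_0/A$ is a Lagrangian subspace of both $R/A$ and $R'/A$. The forms $\omega$ and $\omega'$ identify both $R/R_0$ and $R'/R_0$ with $(R_0/A)^*$, equivariantly for $C_{\bM}(A)$. In particular, $t$ acts irreducibly on $R_0/A$. Now $A\subset Q_0\subset R_0$, and $Q_0\neq A$ by (M3). Hence $Q_0=R_0$.

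The commutator map $V\times V\to W$ is bilinear and alternating, and vanishes on each of the two summands $Y$. So it has the form \eqref{eq comm}, where $x\cdot y$ is the commutator of $x\in R'/Q_0$ and $y\in R/Q_0$, and $c(x,y,u):=u(x\cdot y)$. This form is nonzero and invariant.

Conjugation by a lift of $x$ acts on $R/A$, and adds $\pm x\cdot y$ to an element with image $y$ in $R/Q_0$. (The sign is fixed by the convention for commutators.) This map preserves $\omega$, which means that $c(x,y,u)=c(x,u,y)$. In the same way, conjugation by a lift of $y$ preserves $\omega'$, so $c(x,y,u)=c(u,y,x)$. Therefore $c$ is symmetric.
\end{proof}

\begin{lemma}\label{lem cubic}
There is a basis $s_0,\ldots,s_4$ of $Y$ with the following property. The number $c_{ijk}:=c(s_i,s_j,s_k)$ is zero if two indices are equal, we have
\[
c_{013}=c_{014}=c_{124}=-1,
\]
and $c_{ijk}=1$ for the seven other triples $i<j<k$.
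\end{lemma}
\begin{proof}
The group $M_{11}$ contains elements $t$ and $\varphi$, of orders $11$ and $5$, with $\varphi t\varphi^{-1}=t^3$. The algebra generated by $t$ on $Y$ is the field $\F_{243}$. Over this field, $Y$ is one-dimensional and $\varphi$ is semilinear. By Galois descent, $\varphi$ fixes a nonzero vector. So we can identify $Y$ with $\F_{243}$, such that $t$ is multiplication by a primitive $11$th root of unity, and $\varphi(x)=x^3$.

There is a unique way to write $c(x,y,u)$ as an $\F_{243}$-linear combination of the monomials $x^{k}y^{l}u^{m}$, with $k,l,m\in\{1,3,9,27,81\}$. Modulo $11$, these exponents are the nonzero squares $1,3,9,5,4$. Invariance under $t$ requires $k+l+m\equiv0$ modulo $11$. Up to permutations, the solutions are
\[
(1,1,9),\quad(3,3,5),\quad(9,9,4),\quad(5,5,1),\quad(4,4,3).
\]
They are permuted cyclically by $\varphi$. By symmetry and $\varphi$-invariance, all the corresponding coefficients are equal. As $c$ is nonzero and takes values in $\F_3$, their common value is $\pm1$. After changing the identification by a sign if necessary, we have
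\[
c(x,y,u)=\Tr_{\F_{243}/\F_3}(xyu^9+xy^9u+x^9yu).
\]

The primitive $11$th roots of unity form two Galois orbits. Their traces are the quadratic Gauss periods, which have sum $-1$ and product $3=0$. Choose such a root $\theta$ with trace $0$. Then $\Tr(\theta^k)$ is $0$ if $k$ is a nonzero square modulo $11$, and $-1$ otherwise. Set $s_i:=\theta^i$. Since $9\equiv-2$ modulo $11$, the value $c_{ijk}\in\F_3$ is the number of nonzero squares modulo $11$ in the list
\[
i+j-2k,\qquad i+k-2j,\qquad j+k-2i.
\]
If two indices are equal, this number is $0$ or $3$, because $-2$ is a square. For $i=0<j<k$, we obtain the following table.
\[
\begin{array}{c|cccccc}
ijk&012&013&014&023&024&034\\\hline
\text{list}&8,0,3&6,1,4&4,2,5&7,10,5&5,0,6&6,9,7\\
c_{ijk}&1&-1&-1&1&1&1
\end{array}
\]
The remaining values follow from $c_{i+1,j+1,k+1}=c_{ijk}$.
\end{proof}

\subsection{Abelian subgroups}

\begin{proof}[Proof of Proposition \ref{prop group}]
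The first statement is part of Lemma \ref{lem comm}. Take $v:=(s_0,s_1)$, and set
\[
v^\perp:=\{w\in V;\ [v,w]=0\}=\{(x,y);\ s_0\cdot y=s_1\cdot x\}.
\]
We record an element of $W$ by its values on $s_0,\ldots,s_4$. By Lemma \ref{lem cubic}, we have $s_i\cdot s_i=0$ and
\begin{align*}
s_0\cdot s_1&=(0,0,1,-1,-1),&s_1\cdot s_2&=(1,0,0,1,-1),\\
s_0\cdot s_2&=(0,1,0,1,1),&s_1\cdot s_3&=(-1,0,1,0,1),\\
s_0\cdot s_3&=(0,-1,1,0,1),&s_1\cdot s_4&=(-1,0,-1,1,0).\\
s_0\cdot s_4&=(0,-1,1,1,0),
\end{align*}
The last four coordinates of the vectors on the left form a matrix with determinant $5\neq0$. Together with $s_1\cdot s_2$, these vectors therefore span $W$. So $[v,-]\colon V\to W$ is surjective, and $\dim v^\perp=5$.

The same list shows that $v^\perp$ contains
\begin{align*}
e_1&:=(0,s_0),&e_3&:=(s_2+s_3,\ s_1+s_3-s_4),\\
e_2&:=(s_1,0),&e_4&:=(s_2+s_4,\ s_1+s_2-s_3-s_4).
\end{align*}
Indeed, both sides of $s_0\cdot y=s_1\cdot x$ equal $(0,0,1,1,0)$ for $e_3$, and $(0,0,-1,-1,-1)$ for $e_4$. Consider the alternating form obtained by evaluating commutators at $s_2$:
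\[
\kappa\bigl((x,y),(x',y')\bigr):=c(x,y',s_2)-c(x',y,s_2).
\]
By Lemma \ref{lem cubic},
\[
\bigl(\kappa(e_i,e_j)\bigr)_{i,j}=\begin{pmatrix}0&-1&-1&-1\\1&0&-1&0\\1&1&0&0\\1&0&0&0\end{pmatrix}.
\]
This matrix has Pfaffian $1$. So $\kappa$ has rank $4$ on the $5$-dimensional space $v^\perp$, and the isotropic subspaces of $v^\perp$ have dimension at most $3$.

If $B<Q$ is abelian and meets $v$, then its image in $V$ is such an isotropic subspace. Hence this image has index at least $3^7$.
\end{proof}

\begin{remark}
The choice of $v$ matters. A Lagrangian complement to $W$ in $R/A$ lifts to an abelian subgroup whose image in $V$ has index $3^5$, which would be too small for our purposes. The form $c$ is the polarisation of Klein's cubic, whose relation to $M_{11}$ in characteristic $3$ was studied by Adler \cite{Adler}. The rank computation above is an instance of Strassen's commutator test for tensors \cite{Strassen}.
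\end{remark}


\section{Proofs of the main results and examples}\label{sec proofs}

We keep the notation $S$, $z$, $Q$ and $v$ of Section \ref{sec group}. Apply Theorem \ref{thm div} with $p=3$, $n=13$ and $r=7$, as Proposition \ref{prop group} allows. For every admissible action by $Q$ on a manifold $M$ of dimension at most $27$, we obtain
\begin{equation}\label{eq key}
\nu\bigl(\av_v(a)\bigr)\geq7-\tfrac{13}2>0\qquad\text{for all }a\in K_0^Q(M).
\end{equation}
This implies Theorem \ref{thm closed} directly. For Theorem \ref{thm moonshine}, we also have to control the components on which the action is not effective.

\subsection{Closed, connected manifolds}

\begin{proof}[Proof of Theorem \ref{thm closed}]
The action is effective because $\bM$ is simple, so it is admissible. We may assume that the Sylow subgroup in question is $S$. Let $a\in K_0^Q(M)$ be the class of the operator. By \eqref{eq key} and Lemma \ref{lem congr}, the integer $\ind(a)$ is divisible by $3$.

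Suppose $M$ is spin. The $3$-group $S$ preserves the orientation. The number of isomorphism classes of spin structures is a power of $2$, so $S$ fixes one of them. The lifts of the elements of $S$ to this spin structure form an extension of $S$ by $\Z/2$, which splits. So the operators $D\otimes\Theta_k$ are $S$-equivariant, and the first statement applies to them.
\end{proof}

\subsection{Growth of the equivariant Witten genus}

The components fixed pointwise by an element of order $3$ can be detected as $q$ tends to $1$.

\begin{lemma}\label{lem growth}
Let an element $g$ of order $3$ act on a $24$-dimensional spin manifold $M$ and its spin structure, with $M^g$ compact. Let $M_0$ be the union of the components of $M$ contained in $M^g$. Then $\Phi_g(M)$ converges for $0<q<1$, and
\[
\lim_{t\downarrow0}\,e^{-2\pi/t}\,\Phi_g(M)\big|_{q=e^{-2\pi t}}=\hat A(M_0).
\]
\end{lemma}
\begin{proof}
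By the fixed point formula of \cite{HW}, the series $\Phi_g(M)$ is a finite sum of contributions from the components of $M^g$.

Over $M_0$, the element $g$ acts trivially on the spinor bundle, since it has odd order. So the contribution of $M_0$ is $\phi/\Delta$, where $\phi$ is the ordinary Witten genus of $M_0$. The series $\phi$ has constant term $\hat A(M_0)$. It is a homogeneous polynomial of weight $12$ in the Eisenstein series $E_2$, $E_4$ and $E_6$, normalised to have constant term $1$; see \cite{Zagier}. The transformation laws of these functions show that
\[
(it)^kE_k\to1\qquad\text{and}\qquad t^{12}e^{2\pi/t}\Delta\to1
\]
as $t\downarrow0$. Hence $e^{-2\pi/t}\phi/\Delta$ tends to $\hat A(M_0)$.

Any other component $F$ of $M^g$ has dimension $2d\leq22$. Its contribution is $q^{-1}$ times the pairing of $\ch(\Theta|_F(g))$ with a homology class independent of $q$. Let $x_1,\ldots,x_{24}$ be the Chern roots of the eigenbundles of $g$ in $T_{\C}M|_F$, and $\lambda_1,\ldots,\lambda_{24}$ the corresponding eigenvalues. Then
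\[
\ch(\Theta|_F(g))=\Pi(q)\exp\Bigl(\sum_{i=1}^{24}\sum_{k,m\geq1}\frac{\lambda_i^mq^{km}}m(e^{mx_i}-1)\Bigr),
\]
where
\[
\Pi(q):=\prod_{k\geq1}(1-q^k)^{-2d}(1+q^k+q^{2k})^{d-12}.
\]
In the exponent, the coefficient of $x_i^l$ is bounded by $\sum_{k\geq1}k^lq^k=O(t^{-l-1})$. The exponent is nilpotent, so the exponential grows at most like a power of $1/t$. Also,
\[
-\sum_{k\geq1}\log(1-q^k)=\sum_{m\geq1}\frac1{m(e^{2\pi mt}-1)}\leq\frac\pi{12t},
\]
so that $0<\Pi(q)\leq e^{22\pi/(12t)}$. As $22/12<2$, the component $F$ does not contribute to the limit.
\end{proof}

\subsection{Moonshine}

\begin{proof}[Proof of Theorem \ref{thm moonshine}]
Suppose that $\Phi_g(M)-T_g$ is constant for all $g\neq1$ in $S$. Comparing the coefficients of $q^{-1}$, we find that $\ind_g(D)=1$ for all these $g$. In particular,
\begin{equation}\label{eq one}
\av_v(D)=1.
\end{equation}

Divide the components of $M$ into three $S$-invariant sets. Let $M_0$ be the union of the components fixed pointwise by $z$. Let $M_1$ be the union of the other components that are fixed pointwise by some nontrivial element of $S$. Let $M_2$ be the rest. Write $D_i$ for the Dirac operator on $M_i$. The manifolds $M_0$ and $M_1$ are closed, as they lie in a finite union of compact fixed point sets.

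By \eqref{eq T3B}, the function $T_z$ stays bounded as $q\uparrow1$. So $\hat A(M_0)=0$ by Lemma \ref{lem growth}.

No component of $M_1$ is $S$-invariant. For otherwise, the kernel of the action on that component would be a nontrivial normal subgroup of $S$. By \eqref{eq centre} it would contain $z$, so the component would lie in $M_0$. Thus every $S$-orbit of components of $M_1$ has size divisible by $3$, and $3$ divides $\hat A(M_1)$.

Lemma \ref{lem congr} now shows that $\av_v(D_0)$ and $\av_v(D_1)$ have positive valuation. The action by $Q$ on $M_2$ is admissible, so $\av_v(D_2)$ has positive valuation by \eqref{eq key}. The sum of these three numbers is $\av_v(D)$, which contradicts \eqref{eq one}.
\end{proof}

\subsection{Examples and a further application}

\begin{example}
The bound in Theorem \ref{thm div} is attained. Let a generator $g$ of $\Z/p$ act on $\C^n$ as multiplication by $\zeta$. Then $r=0$, and the $g$-index of the Dolbeault operator is $(1-\zeta^{-1})^{-n}$, with valuation $-n/(p-1)$.

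For a closed example, let $(\Z/p)^2$ act on $\C\bP^{p-1}$ through the matrix $\mathrm{diag}(1,\zeta,\ldots,\zeta^{p-1})$ and the cyclic permutation of the coordinates. This action has no fixed point. So all orbits of $(\Z/p)^{2r}$ in $(\C\bP^{p-1})^r$ have at least $p^r$ points. Here $n=r(p-1)$, and every $g$-index of the Dolbeault operator equals $1$.
\end{example}

\begin{example}
In Theorem \ref{thm closed}, divisibility cannot be replaced by vanishing. Take a closed, connected spin $24$-manifold with $\hat A$-genus $1$. Form connected sums with copies of $S^1\times S^{23}$, until the fundamental group maps onto $\bM$. The corresponding covering space is a closed, connected spin manifold with a free action by $\bM$, and its $\hat A$-genus is $|\bM|$.
\end{example}

\begin{corollary}\label{cor Cremona}
Let $X$ be a smooth, connected, complex projective variety of dimension at most $13$, such that $\chi(X,\cO_X)$ is prime to $3$. Then $\bM$ does not embed in the group of birational automorphisms of $X$. In particular, it does not embed in the Cremona group of rank $13$.
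\end{corollary}
\begin{proof}
A finite group of birational automorphisms of $X$ acts regularly and effectively on a smooth projective variety $X'$ birational to $X$; see \cite[Section 3]{PS}. The Dolbeault operator on $X'$ is equivariant, and has index $\chi(X',\cO_{X'})=\chi(X,\cO_X)$. Since $X'$ has real dimension at most $26$, Theorem \ref{thm closed} applies.
\end{proof}


\end{document}
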